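\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\LI}{\mathcal{LI}}
\newcommand*{\LS}{\mathcal{LS}}
\newcommand*{\W}{\mathcal W}
\newcommand*{\Le}{\mathcal L}
\newcommand*{\ab}{\mathrm{ab}}
\newcommand*{\FC}{\mathbb F_C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\e}{\mathbf e}
\newcommand*{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title[Leavitt semigroups of separated graphs]{Leavitt semigroups of separated graphs\\ and their linear relations}
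\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara, Buss and Dalla Costa proved that the Leavitt inverse semigroup $\LI(E,C)$ of a separated graph embeds in the tame Leavitt path algebra $\Le_K^\ab(E,C)$. We give a sharp quantitative form of this theorem, and we solve the corresponding problem without the tameness relations.

Let $m$ be the least size of a finite set in $C$ with more than one element. Our first main result states that $n$ distinct nonzero elements of $\LI(E,C)$ span a subspace of dimension at least $n^{\log m/\log(m+1)}$. In particular, any $m$ of them are linearly independent. The bound is attained, and we find the correct exponent for each individual separated graph.

Our second main result is a presentation of the semigroup generated by the vertices, edges and ghost edges, and their negatives, in the full Leavitt path algebra $\Le_K(E,C)$, for every separated graph and every field $K$. The two-element sets in $C$ produce new relations, which depend on the characteristic of $K$.
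\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Leavitt path algebra of a directed graph $E$ is spanned by the products of its vertices, edges and ghost edges, see \cite{AAS}. These products form a quotient of the graph inverse semigroup of Ash and Hall \cite{AH}. Meakin, Milan and Wang \cite{MMW} showed that this quotient is obtained by imposing $ee^*=s(e)$ whenever $e$ is the only edge emitted by $s(e)$.

A separated graph $(E,C)$ has two associated algebras of this kind. One is the Leavitt path algebra $\Le_K(E,C)$ of Ara and Goodearl \cite{AG12}. The other is its tame quotient $\Le_K^\ab(E,C)$, in which the products of generators are forced to form an inverse semigroup \cite{AE, ABC25}. Ara, Buss and Dalla Costa \cite{ABC} introduced the Leavitt inverse semigroup $\LI(E,C)$, described it by means of Leavitt--Munn trees, and proved that the natural homomorphism
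$$\iota\colon \LI(E,C)\longrightarrow \Le_K^\ab(E,C)$$
is injective \cite[Theorem 4.9]{ABC}. We improve this theorem in two directions.

Injectivity only excludes linear relations with two terms. We ask how many elements of $\LI(E,C)$ can lie in a subspace of a given dimension. Set
$$m(E,C)=\min\{|X| : X\in C,\ 2\le |X|<\infty\},\qquad \alpha(m)=\frac{\log(m+1)}{\log m},$$
with $\min\emptyset=\infty$ and $\alpha(\infty)=1$. Theorem \ref{thm:rank} shows that a subspace of dimension $d$ contains at most $d^{\alpha(m)}$ nonzero elements of $\LI(E,C)$, where $m=m(E,C)$. Consequently, any $m$ distinct nonzero elements are linearly independent, over every coefficient ring. The case of two elements contains the embedding theorem, which we do not use. The bound is attained for arbitrarily large $d$ by the graphs of the classical Leavitt algebras, and Theorem \ref{thm:exponent} gives the correct exponent for each fixed separated graph.

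The second direction concerns $\Le_K(E,C)$ itself. Here the obvious guess is that the defining relations of $\LI(E,C)$, read as a presentation of an ordinary semigroup, account for all equalities between products of generators. This is false. If $\{e,f\}\in C$, then $A=a^*ee^*a$ and $B=a^*ff^*a$ add up to a vertex, so they commute. In characteristic $p$ the products $A^p$ and $B^p$ also add up to a vertex, and the construction can be iterated. Theorem \ref{thm:presentation} shows that these pairs are responsible for all the remaining relations. It gives a presentation valid for every separated graph and every field, and it implies an exact criterion for the obvious guess to hold (Corollary \ref{cor:naive}). For finitely separated graphs, it also identifies the corresponding semigroup in the full and reduced graph $C^*$-algebras.

The paper is organized as follows. Section \ref{sect:prelim} recalls the normal forms from \cite{AG12} and \cite{ABC} on which we rely. In Section \ref{sect:tame} we represent the elements of $\LI(E,C)$ by elementary tensors and deduce the dimension bounds. In Section \ref{sect:full} we prove the presentation theorem, first for trees and then in general by passing to a universal cover. Section \ref{sect:examples} contains examples which show that the bounds are sharp and that the dependence on the characteristic is real.

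\section{Preliminaries}\label{sect:prelim}

Unless otherwise stated, $K$ is a field. No restriction is placed on the cardinality of our graphs.

\subsection{Separated graphs and their algebras}
A \emph{separated graph} $(E,C)$ is a directed graph $E=(E^0,E^1,s,r)$ together with $C=\bigsqcup_{v\in E^0}C_v$, where $C_v$ is a partition of $s^{-1}(v)$ into non-empty sets. We call these sets \emph{classes}. The double graph $\hat E$ has, for each edge $e$, an additional \emph{ghost edge} $e^*$ from $r(e)$ to $s(e)$. Edges and ghost edges are called \emph{letters}, and the class of the letter $e^*$ is the class of $e$. A letter is a \emph{singleton letter} if its class has one element. A \emph{path} means a path in $\hat E$, the trivial paths being the vertices.

The algebra $\Le_K(E,C)$ is the quotient of the path algebra of $\hat E$ by the relations
\begin{enumerate}
\item[(SCK1)] $e^*f=\delta_{e,f}r(e)$ for $e,f\in X\in C$;
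\item[(SCK2)] $\sum_{e\in X}ee^*=v$ for every finite $X\in C_v$.
\end{enumerate}
The tame algebra $\Le_K^\ab(E,C)$ is obtained by further requiring that the elements $ww^*$, for all paths $w$, commute. Both definitions make sense over any commutative unital ring.

Consider the following relations on the vertices and letters:
\begin{enumerate}
\item $vw=\delta_{v,w}v$ for $v,w\in E^0$;
\item $s(y)y=y$ for each letter $y$;
\item $yr(y)=y$ for each letter $y$;
\item $e^*f=\delta_{e,f}r(e)$ for $e,f\in X\in C$;
\item $ee^*=s(e)$ for $\{e\}\in C$.
\end{enumerate}
The inverse semigroup with zero presented by (1)--(5) is $\LI(E,C)$. We write $\W(E,C)$ for the ordinary semigroup with zero presented by (1)--(5).

\subsection{Words and normal forms}
A \emph{word} is a path with no factor $e^*f$, where $e,f$ lie in the same class, and no factor $ee^*$, where $\{e\}\in C$. A \emph{peak} of a word is a factor of the form $ee^*$. Choose an edge $e_X$ in each finite class $X$. A word is \emph{normal} if it has no peak $e_Xe_X^*$.

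\begin{theorem}[{\cite[Theorem 2.7 and Corollary 2.8]{AG12}}]\label{thm:AG}
The normal words form a basis of $\Le_K(E,C)$. The set of all words is a basis of the algebra in which {\rm(SCK2)} is imposed only for the classes with one element.
\end{theorem}

In particular, the words are in bijection with the nonzero elements of $\W(E,C)$. The normal form of a path in $\Le_K(E,C)$ is computed by the rules
\begin{equation}\label{eq:rules}
e^*f\mapsto\delta_{e,f}r(e)\quad (e,f\in X),\qquad e_Xe_X^*\mapsto s(e_X)-\sum_{e\in X\setminus\{e_X\}}ee^*,
\end{equation}
which do not increase length. For a word $u$, let $\tp(u)$ be the part of its normal form of length $|u|$. It is obtained by replacing each peak $e_Xe_X^*$ of $u$ by $-\sum_{e\in X\setminus\{e_X\}}ee^*$. In particular, $\tp(u)\ne0$.

Replacing a peak by a peak from the same class neither creates nor destroys other peaks. Two words have the same \emph{shape} if they are related by such replacements. When the class has exactly two elements, the replacement is called a \emph{flip}.

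For $z\in\Le_K(E,C)$, let $[z]$ be its normal form with the vertex terms removed. For non-trivial words $u,u'$, we write $u\sim u'$ if $[u]$ and $[u']$ are proportional. Equivalently, $u'-cu$ belongs to the span $KE^0$ of the vertices for some $c\ne0$. Thus $\sim$ does not depend on the choice of the edges $e_X$.

\begin{lemma}\label{lem:flips}
If $u\sim u'$, then $u'$ is obtained from $u$ by flipping some peaks.
\end{lemma}

\begin{proof}
The same normal words occur in $\tp(u)$ and in $\tp(u')$, so $u$ and $u'$ have the same shape. Consider a peak $ee^*$ of $u$, with $e\in X$. The set of edges occurring at this position in $\tp(u)$ is $X\setminus\{e_X\}$ if $e=e_X$, and $\{e\}$ otherwise. Distinct edges $e,f$ give the same set only if $X=\{e,f\}$.
\end{proof}

\subsection{Leavitt--Munn trees}
A path is \emph{reduced} if it has no factor $ee^*$ or $e^*e$. The reduced paths form the fundamental groupoid of $E$, whose product is denoted by $\gamma\cdot\delta$. Let $\FC(v)$ be the set of words without peaks that start at $v$. Two elements of $\FC(v)$ are \emph{compatible} unless they have prefixes $\varepsilon x$ and $\varepsilon y$, where $x,y$ are distinct edges in the same class. For $g\in\FC(v)$, let $g_L$ be the longest prefix of $g$ ending in a non-singleton edge, or $v$ if there is none.

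A \emph{Leavitt tree} at $v$ is a finite, non-empty, prefix-closed set $T\subseteq\FC(v)$ of pairwise compatible elements such that $\gamma=\gamma_L$ for each maximal $\gamma\in T$. Put $\e(T)=\prod_{\gamma\in T}\gamma\gamma^*$. A \emph{Leavitt--Munn tree} is a pair $(T,g)$, where $T$ is a Leavitt tree at some vertex $v$, $g\in\FC(v)$ and $g_L\in T$.

\begin{theorem}[{\cite[Theorem 3.15]{ABC}}]
The map $(T,g)\mapsto\e(T)g$ is a bijection from the set of Leavitt--Munn trees onto $\LI(E,C)\setminus\{0\}$.
\end{theorem}

\section{Linear independence in \texorpdfstring{$\Le_K^\ab(E,C)$}{the tame algebra}}\label{sect:tame}

We begin with an estimate for elementary tensors. If $\alpha\ge1$ and $d_1,\dots,d_l\ge w\ge0$, then
\begin{equation}\label{eq:convex}
(d_1+\dots+d_l)^\alpha\ge d_1^\alpha+\dots+d_l^\alpha+(l^\alpha-l)w^\alpha,
\end{equation}
because $(\sum d_i)^\alpha-\sum d_i^\alpha$ is non-decreasing in each variable. For an integer $k\ge2$ and $\alpha=\alpha(k)$, the function $l^\alpha-l$ is strictly increasing for $l\ge1$ and equals $1$ at $l=k$.

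Call a family of vectors \emph{$k$-free} if either it is linearly independent, or it is finite, has at least $k+1$ members, and all its proper subfamilies are linearly independent. The next lemma is closely related to the known results on generalized Hamming weights of product codes \cite{WY, MPW} and on counting subcubes \cite{Simon}. We include the short slicing argument, since we will have to refine it.

\begin{lemma}\label{lem:tensor}
Let $k\ge2$, and let $(x^j_a)_{a\in A_j}$ be a $k$-free family in a vector space $V_j$, for $1\le j\le q$. For a finite set $M\subseteq A_1\times\dots\times A_q$, let $\rk M$ be the dimension of the span of the tensors $x^1_{a_1}\otimes\dots\otimes x^q_{a_q}$, $(a_1,\dots,a_q)\in M$. Then $|M|\le(\rk M)^{\alpha(k)}$.
\end{lemma}

\begin{proof}
Put $\alpha=\alpha(k)$. We use induction on $|M|$, the case $|M|\le1$ being clear. Choose a coordinate $j$ which is not constant on $M$. For $a\in A_j$, let $M_a\subsetneq M$ consist of the tuples with $j$-th coordinate $a$, and put $d_a=\rk M_a$.

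If the $j$-th family is independent, then $\rk M=\sum_a d_a$. Otherwise, it becomes independent after omitting any one member, so
\begin{equation}\label{eq:slice}
\rk M\ge\sum_{a\in A_j}d_a-w,\qquad\text{where } w=\min_{a\in A_j}d_a.
\end{equation}
The right-hand side is a sum of $|A_j|-1\ge k$ of the numbers $d_a$. In both cases, \eqref{eq:convex} and the induction hypothesis give $(\rk M)^\alpha\ge\sum_a d_a^\alpha\ge|M|$.
\end{proof}

We now attach an elementary tensor to each Leavitt tree.

\begin{definition}
A \emph{gate} at $v$ is a pair $\omega=(\gamma,X)$, where $\gamma\in\FC(v)$, $X\in C_{r(\gamma)}$, $|X|\ge2$, and $\gamma$ does not end in $x^*$ with $x\in X$. We write $X_\omega=X$ and call $|X|$ the \emph{size} of $\omega$. For a Leavitt tree $T$ at $v$, let $T(\omega)$ be the unique $x\in X$ with $\gamma x\in T$, and put $T(\omega)=\bullet$ if there is no such $x$.
\end{definition}

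The labels $T(\omega)$ determine $T$, because every maximal element of $T$ other than $v$ has the form $\gamma x$ as above. Let $\Xi_v=\prod_\omega X_\omega$, the product being over all gates at $v$. Write $1_x\in K^X$ for the indicator function of $x\in X$, and $1_\bullet$ for the constant function $1$. Define $\chi_T\colon\Xi_v\to K$ by
$$\chi_T(\xi)=\prod_\omega 1_{T(\omega)}(\xi(\omega)).$$

\begin{proposition}\label{prop:model}
Let $K$ be a commutative unital ring. For each $g\in\FC(v)$ there is a $K$-linear map $\Phi_g\colon\Le_K^\ab(E,C)\to K^{\Xi_v}$ such that, for every Leavitt--Munn tree $(T,h)$,
$$\Phi_g(\e(T)h)=\begin{cases}\chi_T&\text{if }h=g,\\ 0&\text{otherwise.}\end{cases}$$
\end{proposition}

\begin{proof}
We use the action on configurations, as in \cite{AE, ABC25}. A \emph{configuration} at $v$ is a non-empty prefix-closed set $Z$ of reduced paths starting at $v$ such that, for each $\gamma\in Z$,
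\begin{itemize}
\item $\gamma\cdot e^*\in Z$ for all edges $e$ with $r(e)=r(\gamma)$;
\item each $X\in C_{r(\gamma)}$ contains exactly one edge $x$ with $\gamma\cdot x\in Z$.
\end{itemize}
If $\gamma\in Z$, then $\gamma^*\cdot Z$ is a configuration at $r(\gamma)$.

Consider the free $K$-module on the pairs $(Z,h)$, where $h$ is a reduced path and $Z$ is a configuration at $s(h)$. A vertex $v$ acts as the projection onto the pairs with $s(h)=v$. A letter $y$ sends $(Z,h)$ to $(y\cdot Z,y\cdot h)$ if $y^*\in Z$, and to $0$ otherwise. The two conditions above give (SCK1) and (SCK2). Each path $w$ acts by a partial bijection of the basis and $w^*$ acts by its inverse, so the operators $ww^*$ commute. We thus have a representation of $\Le_K^\ab(E,C)$. In it, $\e(T)$ fixes $(Z,h)$ if $T\subseteq Z$, and annihilates it otherwise.

For $\xi\in\Xi_v$, let $Z_\xi$ be the set of $\gamma\in\FC(v)$ such that $\xi(\delta,X)=x$ for every prefix $\delta x$ of $\gamma$ with $x\in X\in C$ and $|X|\ge2$. This is a configuration, and $\chi_T(\xi)$ is $1$ if $T\subseteq Z_\xi$ and $0$ otherwise. If $g\in Z_\xi$, let $\Phi_g(z)(\xi)$ be the coefficient of $(Z_\xi,g)$ in $z(g^*\cdot Z_\xi,r(g))$. If $g\notin Z_\xi$, put $\Phi_g(z)(\xi)=0$. In the latter case $g_L\notin Z_\xi$, so $\chi_T(\xi)=0$ whenever $g_L\in T$. The stated formula follows.
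\end{proof}

Let $M$ be a finite set of Leavitt trees at $v$, and let $\rk M$ be the dimension of the span of the functions $\chi_T$, $T\in M$. Only finitely many gates carry a label other than $\bullet$ in some $T\in M$. The tensor product of the corresponding spaces $K^{X_\omega}$ embeds in $K^{\Xi_v}$, and $\chi_T$ corresponds to $\bigotimes_\omega1_{T(\omega)}$. Moreover, the family $(1_a)_{a\in X\cup\{\bullet\}}$ is $k$-free whenever $|X|\ge k$. We are therefore in the setting of Lemma \ref{lem:tensor}.

\begin{theorem}\label{thm:rank}
Let $(E,C)$ be a separated graph, let $m=m(E,C)$, and let $K$ be a nonzero commutative unital ring.
\begin{enumerate}
\item[(a)] If $\iota$ maps $n$ distinct nonzero elements of $\LI(E,C)$ into a $K$-submodule of $\Le_K^\ab(E,C)$ generated by $d$ elements, then $n\le d^{\alpha(m)}$.
\item[(b)] If $n\le m$, then any $n$ distinct nonzero elements of $\LI(E,C)$ have linearly independent images.
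\end{enumerate}
\end{theorem}

\begin{proof}
Let $(T_i,g_i)$, $1\le i\le n$, be distinct Leavitt--Munn trees, and put $M_g=\{T_i:g_i=g\}$. The values $\Phi_g(\e(T_i)g_i)(\xi)$ form a matrix of zeros and ones, with rows indexed by $i$ and columns by $(g,\xi)$. This matrix does not depend on $K$. Over any field its rank is $\rho=\sum_g\rk M_g$, and Lemma \ref{lem:tensor} gives
$$n=\sum_g|M_g|\le\sum_g(\rk M_g)^{\alpha(m)}\le\rho^{\alpha(m)}.$$
(If $m=\infty$, apply the lemma for each $k$ and let $k\to\infty$.) Over a residue field of $K$ we have $\rho\le d$, which proves (a).

Suppose $n\le m$. If $\rho<n$, then $1\le\rho<m$, so $n\le\rho^{\alpha(m)}<\rho+1$, a contradiction. Thus the matrix has rank $n$ over every field. Its $n\times n$ minors therefore generate the unit ideal of $\Z$, and its rows are independent over $K$.
\end{proof}

Part (b) is optimal for every separated graph with $m<\infty$, because (SCK2) provides a relation with $m+1$ terms. To find the correct exponent in (a) for a given graph, we need to know which gates can be labelled independently.

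\begin{definition}
Two gates $(\gamma,X)$ and $(\delta,Y)$ at the same vertex are \emph{independent} if $\gamma x$ and $\delta y$ are compatible for all $x\in X$ and $y\in Y$. A set of gates is independent if its members are pairwise independent. Let $\mu(E,C)$ be the least integer $\mu$ such that there are arbitrarily large finite independent sets of gates of size $\mu$, or $\infty$ if there is no such integer.
\end{definition}

\begin{theorem}\label{thm:exponent}
Let $\mu=\mu(E,C)$. For $d\ge1$, let $N(d)$ be the largest number of nonzero elements of $\LI(E,C)$ in a subspace of $\Le_K^\ab(E,C)$ of dimension at most $d$. If $\mu<\infty$, then $N(\mu^q)\ge(\mu+1)^q$ for all $q\ge0$, and there is a constant $c$ such that
$$\frac{1}{\mu+1}\,d^{\alpha(\mu)}\le N(d)\le c\,d^{\alpha(\mu)}\qquad(d\ge1).$$
If $\mu=\infty$, then $N(d)=O(d^{1+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

\begin{proof}
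Suppose $\mu<\infty$, and take independent gates $\omega_i=(\gamma_i,X_i)$, $1\le i\le q$, of size $\mu$. Put $P_{i,\bullet}=\gamma_i\gamma_i^*$ and $P_{i,x}=\gamma_ixx^*\gamma_i^*$ for $x\in X_i$. For $i\ne j$, no $\gamma_ix$ is a prefix of any $\gamma_jy$, since another edge of $X_i$ would then violate independence. Hence $P_{1,a_1}\cdots P_{q,a_q}$ is a nonzero idempotent whose Leavitt tree has label $a_i$ at $\omega_i$. These $(\mu+1)^q$ idempotents are distinct. Since $P_{i,\bullet}=\sum_xP_{i,x}$ in the algebra, they lie in the span of $\mu^q$ of them. Taking $q=\lfloor\log_\mu d\rfloor$ gives the lower bound.

For the upper bounds, fix an integer $k$ with $2\le k\le\mu$, and put $\alpha=\alpha(k)$ and $\kappa=2^\alpha/(2^\alpha-2)$. Note that $0<2^\alpha-2\le1$. Call a gate \emph{small} if its size is less than $k$. Given a finite set $M$ of Leavitt trees at $v$, say that a gate \emph{varies} on $M$ if its label is not constant on $M$. Let $b(M)$ be the largest cardinality of an independent set of small gates that vary on $M$. These numbers are bounded, because $k\le\mu$. As in the proof of Theorem \ref{thm:rank}, it suffices to prove
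$$|M|\le\kappa^{b(M)}(\rk M)^\alpha.$$

We use induction on $|M|$, and may assume $|M|\ge2$. Choose a gate $\omega=(\gamma,X)$ that varies on $M$, with $|\gamma|$ minimal. Put $M_a=\{T\in M:T(\omega)=a\}$ and $d_a=\rk M_a$. Clearly $b(M_a)\le b(M)$. If $\omega$ is not small, we conclude as in Lemma \ref{lem:tensor}. So assume that $\omega$ is small.

We claim that every gate $\omega'=(\delta,Y)$ that varies on $M_\bullet$ is independent of $\omega$. Take $T\in M_\bullet$ with $\delta\in T$, and $T'\in M$ with $\gamma\in T'$. Suppose that $\gamma x$ and $\delta y$ have prefixes $\varepsilon e$ and $\varepsilon f$, where $e\ne f$ lie in a class $D$. If $\varepsilon=\gamma$, then $(\varepsilon,D)=\omega$ has the constant label $\bullet$ on $M_\bullet$. Otherwise $\varepsilon e\in T'$, and by minimality $(\varepsilon,D)$ has the constant label $e$ on $M$. In either case $(\varepsilon,D)\ne\omega'$, so $\varepsilon f$ is a prefix of $\delta$. But then $T(\varepsilon,D)=f$, a contradiction. This proves the claim, and so $b(M_\bullet)\le b(M)-1$.

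Let $w=\min_a d_a$. By \eqref{eq:slice} and \eqref{eq:convex},
$$(\rk M)^\alpha\ge\sum_{x\in X}d_x^\alpha+(2^\alpha-2)w^\alpha+(d_\bullet-w)^\alpha\ge\sum_{x\in X}d_x^\alpha+\kappa^{-1}d_\bullet^\alpha,$$
where we used $d_\bullet\le2\max(w,d_\bullet-w)$. Multiplying by $\kappa^{b(M)}$ and applying the induction hypothesis completes the proof.
\end{proof}

\section{The Leavitt semigroup of a separated graph}\label{sect:full}

We now turn to the full algebra $\Le_K(E,C)$. Throughout this section, $p\ge0$ is the characteristic of the field $K$. The number $1$ counts as a power of $p$, and it is the only one when $p=0$.

\begin{definition}\label{def:complementary}
The \emph{complementary pairs} at the vertices of $E$ are the unordered pairs of elements of $\W(E,C)$ generated by the following rules.
\begin{enumerate}
\item[(C1)] If $\{e,f\}\in C_v$ and $e\ne f$, then $\{ee^*,ff^*\}$ is complementary at $v$.
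\item[(C2)] Let $y$ be an edge or a singleton letter. If $\{A,B\}$ is complementary at $s(y)$, then $\{y^*Ay,y^*By\}$ is complementary at $r(y)$.
\item[(C3)] If $p>0$ and $\{A,B\}$ is complementary at $v$, then so is $\{A^p,B^p\}$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\W^\pm(E,C)$ consist of $0$ and the symbols $\pm w$, where $w$ is a nonzero element of $\W(E,C)$, with the obvious product. The \emph{Leavitt semigroup} $\LS_p(E,C)$ is the quotient of $\W^\pm(E,C)$ by the relations
\begin{enumerate}
\item[(6)] $AB=BA$,
\item[(7)] $a^*Ab=-a^*Bb$,
\end{enumerate}
for all complementary pairs $\{A,B\}$ at a vertex $v$ and all distinct edges $a,b$ in a common class of $C_v$. If $p=2$, we also impose $-w=w$ for all $w$.
\end{definition}

Each complementary pair at $v$ lies in $v\Le_K(E,C)v$ and satisfies $A+B=v$. This follows by induction from (SCK2), from $y^*y=r(y)$, and from $(v-A)^p=v-A^p$. Hence (6) and (7) hold in the algebra, and there is a natural homomorphism $\LS_p(E,C)\to\Le_K(E,C)$. Our goal is to show that it is injective.

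\subsection{The case of a tree}\label{subsect:tree}
In this subsection we assume that the underlying undirected graph of $E$ is a tree, and that every class has at least two elements.

A \emph{complementary word} is a member of a pair produced by (C1)--(C3) in such a way that every product formed is a word as it stands. Thus a complementary word $x$ is either a peak, or of the form $(a^*ya)^q$, where $y$ is a complementary word, $a$ is an edge and $q$ is a power of $p$.

Let $e$ be the edge of the peak from which $x$ is built; it is the first letter of $x$ that is not a ghost edge. The other edges involved in $x$ form a directed path starting at $s(e)$, whose first edge is not in the class of $e$. Since $E$ is a tree, $x$ involves at most one edge from each class. The partner of $x$ is obtained by flipping all peaks $ee^*$, and we denote it by $\ol x$.

We consider two \emph{moves} on words, where $x$ is a complementary word:
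\begin{enumerate}
\item[(M1)] replace a factor $x\ol x$ by $\ol xx$;
\item[(M2)] replace a factor $a^*xb$ by $a^*\ol xb$, where $a\ne b$ are edges in the same class.
\end{enumerate}
Write $u\approx u'$ if $u$ and $u'$ are connected by a sequence of moves. Moves are reversible, send words to words, and preserve the value in $\Le_K(E,C)$ up to sign. The factor changed by a move involves two edges from one class. Therefore \emph{no move applies to a complementary word}.

We will use the usual decomposition of a free product by syllable length, cf.\ \cite{Bergman}. Fix a vertex $v$. Two edges lie in the same \emph{branch at $v$} if they are joined by a chain of edges in which consecutive terms lie in the same class or share a vertex other than $v$. The edges of a branch that are incident with $v$ form either a class in $C_v$, or a single edge with range $v$. We call the branch \emph{outgoing} or \emph{incoming} accordingly. The \emph{syllables at $v$} of a path are its maximal non-trivial factors lying in a single branch. Consecutive syllables meet at $v$.

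For $k\ge1$, define a linear map $\sigma_k\colon\Le_K(E,C)\to\Le_K(E,C)^{\otimes k}$ as follows. A normal word with exactly $k$ syllables is sent to the tensor product of its syllables, and all other normal words are sent to $0$. If a path $z$ has syllables $z_1,\dots,z_k$, then
\begin{equation}\label{eq:sigma}
\sigma_k(z)=[z_1]\otimes\dots\otimes[z_k],\qquad\sigma_l(z)=0\quad\text{for }l>k.
\end{equation}
Indeed, the normal form of $z_i$ involves only a vertex and normal words in the branch of $z_i$. On expanding the product, the terms in which no vertex is chosen are normal words with $k$ syllables. The other terms have fewer syllables, so \eqref{eq:sigma} follows by induction on $k$.

The next lemma relates divisibility in the algebra to divisibility of words.

\begin{lemma}\label{lem:divide}
Let $y$ and $x=a^*ya$ be complementary words, and suppose that $y$ and $\ol y$ are the only words $z$ with $z\sim y$. Put $t=r(a)$. Let $R$ be the span of $t$ and the paths that start at $t$ and lie in the branch of $a$ at $t$.
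\begin{enumerate}
\item[(a)] If $U$ is a word ending in $a$ and $0\ne\rho\in R$, then $U\rho\notin KE^0$.
\item[(b)] We have $t\notin xR$. If a word $z$ lies in $xR+Kt$, then either $z=\ol x^{\,l}$ for some $l\ge0$, or $z\approx z'$ for a word $z'$ that begins with $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the edges $e_X$ so that none of them is involved in $x$. A basis of $R$ consists of $t$ and the normal words in the branch that begin with $a^*$. The peak $aa^*$ is allowed in normal words, so a normal word ending in $a$ followed by an element of this basis is normal. Applying this to $\tp(U)$ and the longest terms of $\rho$ gives (a). Moreover $x$ is normal, so $xR$ is spanned by the basis elements that begin with $x$. In particular, $t\notin xR$.

Let $Y$ be the class of $a$. If $|Y|=2$, write $Y=\{a,b\}$ and $Q=bb^*$, so that
\begin{equation}\label{eq:Q}
a^*yQ=a^*y-xa^*.
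\end{equation}

\emph{Claim. A non-trivial word $z\in xR+Kt$ begins with $a^*y_1a$ or with $a^*y_1Q$, where $y_1\in\{y,\ol y\}$. The second case occurs only if $|Y|=2$.}

Let $z_1=a^*,z_2,\dots,z_k$ be the syllables of $z$ at $s(a)$. The nonzero tensor $\sigma_k(z)$ is a combination of images of normal words that begin with $x$. The first two syllables of such a word are $a^*$ and $y$, and the third begins with $a$. By \eqref{eq:sigma}, we get that $k\ge3$, that $z_2\sim y$, and that all words in $\tp(z_3)$ begin with $a$. The last condition forces $z_3$ to begin with $a$, or with $Q$ if $|Y|=2$. This proves the claim.

Now let $z\in xR+Kt$ be a word, and write $z=\ol x^{\,l}z_0$ with $l$ maximal. Assume that $z_0$ is non-trivial. Since $\ol x=t-x$, we have $z_0\in xR+Kt$. It suffices to transform $z_0$ into a word beginning with $x$, because (M1) then brings $x$ to the front of $z$. By the claim and (M2), we may assume that $z_0$ begins with $a^*yQ$. Write
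$$z_0=a^*(yQ)^hw,$$
where $h=1$ if $y$ is not a peak, and $h$ is maximal if $y$ is a peak. Peaks are idempotent, so \eqref{eq:Q} gives $a^*yw\in xR+Kt$ in both cases.

The word $w$ follows $b^*$ in $z_0$, so it does not begin with an edge of $Y$. By the claim, the path $a^*yw$ cannot be a word. Hence $y=ee^*$ is a peak, and $w$ begins with an edge of its class $\{e,f\}$. If $w$ begins with $e$, then $a^*yw$ equals the word $a^*w$ in the algebra. By the claim and the maximality of $h$, the word $w$ then begins with $ya$, and (M2) applied to $b^*ya$ changes this copy of $y$ into $ff^*$. So we may assume that $w$ begins with $f$.

The last $Q$ in $(yQ)^h$ now stands between $e^*$ and $f$, and (M2) changes it into $aa^*$. If $h>1$, the preceding $y$ then stands between $b^*$ and $a$, and (M2) changes it into $ff^*$. Continuing from right to left, we change the first $Q$ into $aa^*$. The resulting word begins with $x$.
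\end{proof}

\begin{proposition}\label{prop:tree}
Let $u,u'$ be non-trivial words with $u\sim u'$. Then either $u\approx u'$, or $u$ is a complementary word and $u'=\ol u$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:flips}, $u$ and $u'$ differ by flips. In particular, their syllables at any vertex occupy the same positions and lie in the same branches. Let $u'-cu\in KE^0$, with $c\ne0$.

Suppose that $(u,u')$ is a counterexample. Choose it with $|u|$ minimal and, subject to this, so that $u$ and $u'$ differ in as few positions as possible. No move applies to a complementary word, so applying moves to $u$ or $u'$ gives another counterexample. We obtain:
\begin{enumerate}
\item[(A)] no sequence of moves decreases the number of positions in which $u$ and $u'$ differ;
\item[(B)] if $z\ne z'$ are proper factors of $u$ and $u'$ in the same positions and $z\sim z'$, then $z$ is complementary and $z'=\ol z$.
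\end{enumerate}
Indeed, if (B) failed, then $z\approx z'$ by minimality of the length, contrary to (A).

\smallskip
\emph{Step 1. Suppose that $u$ has $k\ge2$ syllables $u_1,\dots,u_k$ at a vertex $v$, and let $u'_1,\dots,u_k'$ be those of $u'$. If $u_j\ne u_j'$, then $u_j'=\ol{u_j}$, and there is an edge $a$ such that both $u_j$ and $u_j'$ are preceded by $a^*$ and followed by $a$.}

Let $J=\{j:u_j\ne u_j'\}$, which is non-empty. Applying $\sigma_k$ to $u'-cu$, we see that $u_j\sim u_j'$ for all $j$. By (B), for $j\in J$ we have $u_j'=\ol{u_j}=v-u_j$. Hence $c=(-1)^{|J|}$. Changing one syllable at a time gives
\begin{equation}\label{eq:telescope}
\sum_{j\in J}\pm z_j=u'-cu\in KE^0,\qquad\text{where } z_j=u_1'\cdots u_{j-1}'u_{j+1}\cdots u_k.
\end{equation}

If $j\in\{1,k\}$, or if $u_{j-1}$ and $u_{j+1}$ lie in different branches, then $z_j$ has $k-1$ syllables and $\sigma_{k-1}(z_j)\ne0$. Otherwise $z_j$ has $k-2$ syllables. Consecutive branches of $u$ are distinct, so deleting different terms from its sequence of branches gives different sequences. The nonzero tensors $\sigma_{k-1}(z_j)$ are thus linearly independent, and \eqref{eq:telescope} shows that there are none. Hence, for every $j\in J$, we have $1<j<k$, and $u_{j-1},u_{j+1}$ lie in the same branch.

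Fix $j\in J$, and suppose that this branch is incoming. Then $u_{j-1}'$ ends in an edge, so $u_{j-1}'u_{j+1}$ is a word, and it is longer than both $u_{j-1}$ and $u_{j+1}$. For $i\in J$, the factor in position $j-1$ of $\sigma_{k-2}(z_i)$ is
$$[u_{j+1}]\ \text{ if } i<j,\qquad[u_{j-1}'u_{j+1}]\ \text{ if } i=j,\qquad\pm[u_{j-1}]\ \text{ if } i>j.$$
So the nonzero tensor $\sigma_{k-2}(z_j)$ is not in the span of the others, contrary to \eqref{eq:telescope}.

The branch is therefore outgoing. Thus $u_{j-1}$ ends in $a^*$ and $u_{j+1}$ begins with $b$, where $a,b$ lie in the same class. If $a\ne b$, then (M2) changes $u_j$ into $u_j'$, contrary to (A). So $a=b$. In the same way, $u_j'$ stands between $(a')^*$ and $a'$ for some edge $a'$.

A complementary word that begins with an edge, or ends in a ghost edge, is a peak. Hence
$$j-1\in J\iff a\ne a'\iff j+1\in J.$$
This holds for every $j\in J$. If $a\ne a'$, it follows that $j+1,j+2,\dots,k$ all belong to $J$, whereas $k\notin J$. So $a=a'$, and Step 1 is proved.

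\smallskip
\emph{Step 2. We derive a contradiction.}

If $u$ has a single syllable at every vertex, then all its letters lie in one class, so $u$ is $e$, $e^*$ or $ee^*$. This is not a counterexample. Since $E$ is a tree, there is a height function $H\colon E^0\to\Z$ with $H(r(e))=H(s(e))+1$. Among the vertices at which $u$ has at least two syllables, choose $v$ of maximal height.

Let $y$ be the first syllable of $u$ at $v$ which differs from the corresponding syllable of $u'$. By Step 1,
$$u=UxV,\qquad u'=U\ol xV',\qquad\text{where } x=a^*ya.$$
The vertex $t=r(a)$ is higher than $v$, so $u$ and $u'$ lie entirely in the branch of $a$ at $t$. Since $y$ is shorter than $u$ and admits no move, $y$ and $\ol y$ are the only words $z$ with $z\sim y$. Thus Lemma \ref{lem:divide} applies to $x$ and to $\ol x$. In its notation, $V,V'\in R$, and $U$ is trivial or ends in $a$.

If $U$ is non-trivial, then Lemma \ref{lem:divide}(a) gives $\ol xV'=c\,xV$. By (B), the sum of these two words is $t$, which is impossible for proportional non-trivial words. So $U$ is trivial, and $u'=cu+c't$ for some $c'\in K$. In particular, $u'\in xR+Kt$.

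Suppose $c'=0$. Then $u'\in xR$, whereas each power of $\ol x$ is congruent to $t$ modulo $xR$. By Lemma \ref{lem:divide}(b), $u'\approx xw$ for a word $w\in R$, and part (a) gives $w=\pm cV$. Either both $w$ and $V$ are trivial, or they are proportional words shorter than $u$. In both cases $w\approx V$, since proportional words cannot form a complementary pair. Hence $u'\approx u$, a contradiction.

Suppose $c'\ne0$. Then $u'\notin xR$, so $u'=\ol x^{\,l}$ by Lemma \ref{lem:divide}(b). By symmetry, $u=x^l$. The powers of $x$ are words of different lengths, so they are linearly independent. Thus $(t-x)^l=cx^l+c't$ implies that $\binom li=0$ in $K$ for $0<i<l$. This means that $l$ is a power of $p$. So $u$ is complementary and $u'=\ol u$, again a contradiction.
\end{proof}

\subsection{The general case}
We can now prove the presentation theorem.

\begin{theorem}\label{thm:presentation}
Let $(E,C)$ be a separated graph and let $K$ be a field of characteristic $p\ge0$. Two words are proportional in $\Le_K(E,C)$ if and only if they are equal up to sign in $\LS_p(E,C)$. Moreover, the natural homomorphism
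$$\LS_p(E,C)\longrightarrow\Le_K(E,C)$$
is injective. Hence $E^0\cup E^1\cup(E^1)^*$ generates naturally isomorphic subsemigroups of $\LS_p(E,C)$ and of $\Le_K(E,C)$.
\end{theorem}

\begin{proof}
Let $w,w'$ be words with $w'=cw$ in $\Le_K(E,C)$. Words are nonzero in this algebra, so $c\ne0$, and $w,w'$ have the same endpoints. We must show that $w'=\pm w$ in $\LS_p(E,C)$.

We first reduce to a tree. Let $\widetilde E$ be the universal cover of the component of $E$ containing $s(w)$, and fix a vertex $\tilde v$ above $s(w)$. At each vertex of $\widetilde E$, lift the classes and the edges $e_X$. Paths starting at $s(w)$ lift uniquely to paths starting at $\tilde v$. This bijection preserves words and normal words, and it commutes with the rules \eqref{eq:rules}. So the lifts of $w$ and $w'$ are again proportional. The covering map sends complementary pairs to complementary pairs, and instances of (6) and (7) to instances of (6) and (7). We may therefore assume that $E$ is a tree.

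Next, contract all singleton edges. We obtain a tree $E'$, separated by the remaining classes $C'$. Let $\pi$ be the map on paths that deletes the singleton letters. It preserves the product of composable paths, and it sends each relation (SCK1) or (SCK2) to a relation of the same kind or to a trivial one. Hence it induces a linear map $\Le_K(E,C)\to\Le_K(E',C')$.

In a word of $E$, each maximal factor of singleton letters is a geodesic. Consequently, $\pi$ is a bijection from the words with two given endpoints onto the words of $E'$ joining their images. Its inverse inserts the unique geodesics of singleton letters. If $\pi(w)$ is trivial, then so is $\pi(w')=c\pi(w)$, and $w=w'$. Otherwise Proposition \ref{prop:tree} gives $\pi(w)\approx\pi(w')$, since proportional words cannot form a complementary pair.

It remains to lift the moves. By induction, each pair of complementary words $\{x,\ol x\}$ of $E'$ lifts to a complementary pair $\{A,B\}$ of $E$. This is clear for peaks and for $p$-th powers. The word $a^*xa$ lifts to $a^*g^*Aga$, where $g$ is a geodesic of singleton letters, and this is covered by (C2). A move (M1) now lifts to an instance of (6). A move (M2) lifts to an instance of (7) for a pair $\{g^*Ag,g^*Bg\}$. This proves the first assertion.

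Finally, suppose that $\epsilon w=\epsilon'w'$ in the algebra, for words $w,w'$ and signs $\epsilon,\epsilon'$. Then $w=\eta w'$ in $\LS_p(E,C)$ for some sign $\eta$. Since $w'\ne0$ in the algebra, $\epsilon\eta=\epsilon'$ in $K$. Hence $\epsilon w=\epsilon'w'$ in $\LS_p(E,C)$, and the homomorphism is injective.
\end{proof}

\begin{corollary}\label{cor:naive}
The natural homomorphism $\W(E,C)\to\Le_K(E,C)$ is injective if and only if there is no word
$$a^*g^*ee^*ga$$
in which $e$ is an edge in a two-element class, $g$ is a possibly trivial path of singleton letters, and $a$ is a non-singleton edge.
\end{corollary}

\begin{proof}
If $A$ is such a word and $B$ is obtained by flipping its central peak, then $AB$ and $BA$ are distinct words with the same image.

Conversely, suppose that two distinct words have the same image. The proof of Theorem \ref{thm:presentation} shows that some move is available in $E'$. Each move involves a factor $a^*ee^*b$, where the class of $e$ has two elements and $a,b$ lie in the same class. Then $a^*ee^*a$ is a word of $E'$, and it yields a word of the stated form in $E$.
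\end{proof}

The condition holds if no class has exactly two elements. It also holds for the trivial separation, since then no word contains a ghost edge followed by an edge. This recovers the presentation of \cite{MMW}.

\begin{corollary}
If all classes are finite, then $\LS_0(E,C)$ embeds naturally in $C^*(E,C)$ and in $C^*_{\mathrm{red}}(E,C)$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.8]{AG11}, $\Le_{\mathbb C}(E,C)$ embeds in both $C^*$-algebras.
\end{proof}

In the absence of two-element classes, there is also an analogue of Theorem \ref{thm:rank}, with $m-1$ in place of $m$.

\begin{proposition}\label{prop:full-rank}
Suppose that $m=m(E,C)\ge3$. If $n$ distinct words span a subspace of $\Le_K(E,C)$ of dimension $d$, then $n\le d^{\alpha(m-1)}$.
\end{proposition}

\begin{proof}
Group the words by shape. For each shape $\tau$, let $n_\tau$ be the number of our words $u$ of that shape, and let $d_\tau$ be the dimension of the span of their elements $\tp(u)$. Different shapes involve disjoint sets of normal words, so filtering by length gives $d\ge\sum_\tau d_\tau$.

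For a fixed shape, $\tp(u)$ is an elementary tensor with one factor for each peak. The factor at a peak of class $X$ belongs to the family $(\tp(ee^*))_{e\in X}$, which is $(m-1)$-free. By Lemma \ref{lem:tensor}, $n_\tau\le d_\tau^{\alpha(m-1)}$, and we sum over $\tau$. The case $m=\infty$ follows by passing to the limit, as before.
\end{proof}

\section{Examples}\label{sect:examples}

\begin{example}
Let $2\le m\le l<\infty$. Consider the separated graph with two vertices $v,w$ and two classes $X=\{x_1,\dots,x_m\}$ and $Y=\{y_1,\dots,y_l\}$ of edges from $v$ to $w$. The corner of $\Le_K(E,C)$ at $w$ is the classical Leavitt algebra of type $(m,l)$, see \cite{AG12}. The gates
$$\big((y_1^*x_1)^iy_2^*,\,X\big),\qquad i\ge0,$$
are pairwise independent, because any two of these paths diverge along ghost edges. So $\mu(E,C)=m$, and Theorems \ref{thm:rank} and \ref{thm:exponent} give
$$N(m^q)=(m+1)^q\qquad(q\ge0).$$
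Thus equality holds in Theorem \ref{thm:rank}(a) for all powers of $m$.

In $\Le_K(E,C)$, the $m$ words $y_1^*x_ix_i^*y_2$ add up to $0$. Their products with $q$ factors are $m^q$ distinct words, which span a subspace of dimension at most $(m-1)^q$. So Proposition \ref{prop:full-rank} is sharp as well.
\end{example}

\begin{example}
Let $E$ be the tree with six edges in which a vertex emits two classes $\{e,f\}$ and $\{a,a'\}$, and $r(a)$ emits a class $\{b,c\}$. Put $A=a^*ee^*a$ and $B=a^*ff^*a$. We claim that, for $q\ge1$, the identity
$$b^*A^qc\,c^*A^qb=b^*B^qc\,c^*B^qb$$
holds in $\Le_K(E,C)$ if and only if $q$ is a power of the characteristic of $K$.

If $q$ is such a power, the identity follows by applying (7) twice. Conversely, if the identity holds, then by Proposition \ref{prop:tree} some move applies to its left-hand side. The only class from which this word involves two edges is $\{b,c\}$, and it has no peak $bb^*$. So the move is (M2), applied to $b^*A^qc$ or to $c^*A^qb$. This requires $A^q$ to be a complementary word, which proves the claim. Hence rule (C3) cannot be omitted, and the equalities between products of generators in $\Le_K(E,C)$ determine the characteristic of $K$. In the tame algebra they do not depend on $K$.

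For the same graph, the $d(d+1)/2$ words $A^iB^j$ with $i+j<d$ are pairwise non-proportional and lie in the span of $r(a),A,\dots,A^{d-1}$. An analogue of Proposition \ref{prop:full-rank} for $m=2$ would therefore need an exponent of at least $2$. We have not determined the optimal bound for the full algebra in this case.
\end{example}

\end{document}
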